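\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hu}{\hat u}
\newcommand{\hv}{\hat v}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp rates and reaction-zone profiles in self-similar fast-reaction limits on unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rate at which solutions of four classes of reaction-diffusion problems, with one or two mobile reactants on a whole or half line, approach the self-similar limits identified by Crooks and Hilhorst. The estimates hold on the entire spatial domain, are uniform for each mobile reactant, and cover the fast-reaction and long-time regimes together. They are of optimal order for every monotone interaction term in the class of Crooks and Hilhorst. For kinetics $u^mv^n$, with any $m,n>0$ and any diffusion coefficients, we also prove convergence of the rescaled reaction zone to the profiles predicted by G\'alfi and R\'acz, Koza, and Bazant and Stone. When one reactant is immobile, both the rate and the position of the zone change character at $n=m+2$.
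\end{abstract}

\maketitle

\section{Introduction}

\noindent Two substances that are brought into contact and consumed by an irreversible reaction are modelled by the system
\begin{equation}\label{sys}
\begin{array}{ll}
u_t=d_uu_{xx}-kF(u,v), &\quad (x,t)\in\Omega\times(0,\infty),\\[2pt]
v_t=d_vv_{xx}-kF(u,v), &\quad (x,t)\in\Omega\times(0,\infty),\\[2pt]
u(x,0)=u_0(x),\quad v(x,0)=v_0(x), &\quad x\in\Omega,
\end{array}
\end{equation}
where $k>0$, $d_u>0$ and $d_v\ge0$. Following Crooks and Hilhorst \cite{CH}, we call this problem $(P_1^k)$ when $\Omega=\R$. We call it $(P_2^k)$ when $\Omega=(0,\infty)$ and the conditions $u(0,t)=U_0$, $d_vv_x(0,t)=0$ are added. Our hypotheses on $F:[0,\infty)^2\to[0,\infty)$ are those of \cite{CH}:
\begin{itemize}
\item[(i)] $F$ is locally H\"older continuous;
\item[(ii)] $F(u,v)>0$ if and only if $uv>0$;
\item[(iii)] $F$ is non-decreasing in each variable.
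\end{itemize}
Fix $U_0,V_0>0$ and $M\ge\max\{U_0,V_0\}$. The \emph{step data} are the restrictions to $\Omega$ of $u_0^\infty=U_01_{x<0}$ and $v_0^\infty=V_01_{x>0}$. We allow any measurable initial data with
$$0\le u_0,v_0\le M,\qquad \Theta:=\|u_0-u_0^\infty\|_{L^1(\Omega)}+\|v_0-v_0^\infty\|_{L^1(\Omega)}<\infty .$$

The limit problem has a self-similar solution $u^\infty=f^+(\eta)$, $v^\infty=f^-(\eta)$, where $\eta=x/\sqrt t$ and $s^\pm=\max\{\pm s,0\}$. Its free boundary is $x=\xi(t):=a\sqrt t$. The profile $f$ solves $d_uf''+\frac\eta2f'=0$ for $\eta<a$, equals $U_0$ at the left end of $\Omega$, and has $f(a-)=0$. Put $j=-d_uf'(a-)>0$. If $d_v>0$, then $d_vf''+\frac\eta2f'=0$ for $\eta>a$, with $f(a+)=0$, $f(\infty)=-V_0$ and $-d_vf'(a+)=j$. If $d_v=0$, then $f=-V_0$ for $\eta>a$ and $j=aV_0/2$. We have $a>0$ except possibly for $(P_1^k)$ with $d_v>0$.

It is proved in \cite{CH} that $(u,v)\to(u^\infty,v^\infty)$ in $L^2((\Omega\cap(-J,J))\times(0,T))$, for all $J,T>0$, when $k\to\infty$ and the data are $C^2$ and tend suitably to the step data in $L^1$. For fixed $k$, convergence of spatial averages along a sequence $t_n\to\infty$ is deduced. No rate is given in either case.

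\medskip
\noindent Here we find the optimal rate in all four problems. It is governed by one of two functions of $\lambda=kt$. Define $\delta=\delta(\lambda)$ and $\rho(\lambda)$ by
\begin{equation}\label{rates}
\lambda\,\delta\,F(\delta,\delta)=1;\qquad
\rho(\lambda)=\int_0^1\cV_\lambda(s)\,ds,\quad\text{where}\quad \cV_\lambda'(s)=-\lambda F(s,\cV_\lambda(s)),\quad\cV_\lambda(0)=M .
\end{equation}
Both tend to zero as $\lambda\to\infty$. For all $k,t>0$ and all data as above, Theorems \ref{thmA} and \ref{thmB} give
\begin{align}
\|u-u^\infty\|_{L^\infty(\Omega)}+\|v-v^\infty\|_{L^\infty(\Omega)}&\le C\Big(\delta(kt)+\frac{\Theta}{\sqrt t}\Big)&&\text{if } d_v>0,\label{mainA}\\
\|u-u^\infty\|_{L^\infty(\Omega)}+\frac{\|u-u^\infty\|_{L^1(\Omega)}+\|v-v^\infty\|_{L^1(\Omega)}}{\sqrt t}&\le C\Big(\rho(kt)+\frac{\Theta}{\sqrt t}\Big)&&\text{if } d_v=0,\label{mainB}
\end{align}
with $C$ independent of $k$, $t$ and the data. (When $d_v=0$ the limit $v^\infty$ is discontinuous, so uniform convergence of $v$ cannot be expected.) For every $F$, the step data give lower bounds of the same order. Translates of the step data in $(P_1^k)$ show that the term $\Theta/\sqrt t$ is also needed. For $F=u^mv^n$, integration of \eqref{rates} gives, as $\lambda\to\infty$,
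\begin{equation}\label{power}
\delta=\lambda^{-1/(m+n+1)},\qquad
\rho\asymp\begin{cases}\lambda^{-1/(m+1)}&\text{if } n<m+2,\\ \lambda^{-1/(m+1)}\log\lambda&\text{if } n=m+2,\\ \lambda^{-1/(n-1)}&\text{if } n>m+2.\end{cases}
\end{equation}
For these kinetics, Theorems \ref{thmprofA} and \ref{thmprofB} identify the limiting shape of the reaction zone. The second of them assumes that the data have bounded variation far to the right. It also shows that, for step data with $d_v=0$ and $n\ge m+2$, the zone lies ahead of $a\sqrt t$ by a distance much larger than its own width.

\medskip
\noindent The half-line problem with $d_v=0$ and step data was treated by Hilhorst, van der Hout and Peletier \cite{HHP1,HHP2}, who obtained uniform convergence results on the diffusive scale. Work subsequent to \cite{CH} has identified limits for nonlinear diffusion \cite{CD}, in a general framework \cite{Mu}, and for unbalanced reactions \cite{Ts}.

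The structure of the reaction zone was predicted by G\'alfi and R\'acz \cite{GR} for $F=uv$ and $d_u=d_v$. They conjectured that their exponents persist when $d_u\ne d_v$. Formal extensions are due to Cornell, Droz and Chopard \cite{CDC} and Koza \cite{Ko1,Ko2}. For $d_v=0$ and $m,n\ge1$, Bazant and Stone \cite{BS} derived the profile under a quasi-stationarity hypothesis. The closest rigorous results known to us are those of Schenkel, Wittwer and Stubbe \cite{SWS} for $m=n=1$, and of van Baalen, Schenkel and Wittwer \cite{BSW} for $m=n>3$. They contain finer error terms than ours, but require $d_u=d_v$ and $U_0=V_0$, so that the front is at rest and the system reduces to a scalar equation. Our proofs need neither this reduction nor a quasi-stationarity hypothesis.

We start from the $L^1$-contraction inequality used in \cite{CH}, and apply it to directional derivatives of the solution. A reverse H\"older inequality then bounds these derivatives at each fixed time. Its proof combines the duality estimate of Pierre and Schmitt \cite{PS} with an idea familiar from adjoint solutions of non-divergence equations \cite{FS}. Among the consequences is a Lipschitz bound independent of $k$; see \cite{SZ} for elliptic counterparts. We also use Duvaut's time integration \cite{Du} and the scaling of Kamin \cite{Ka}. The arguments are specific to one space dimension.

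\medskip
\noindent Section 2 contains the estimates common to all four problems. Section 3 treats $d_v>0$ and Section 4 treats $d_v=0$, each on both domains at once. Section 5 records the consequences for fixed $k$ as $t\to\infty$.

Positive constants $c,C$ may depend on $d_u,d_v,U_0,V_0,M,F$, but never on $k$ or the data. The pair $(u,v)(lx,l^2t)$ solves \eqref{sys} with $l^2k$ and $\Theta/l$ in place of $k$ and $\Theta$. We therefore usually take $t=1$, and write $\delta=\delta(k)$, $\rho=\rho(k)$. We set $\cC_r(x_0,t_0)=(x_0-r,x_0+r)\times(t_0-r^2,t_0]$ and
$$R=kF(u,v),\qquad \hu=u-u^\infty,\qquad\hv=v-v^\infty,\qquad\omega=\hu-\hv,\qquad\zeta=d_u\hu-d_v\hv ,$$
so that $\omega_t=\zeta_{xx}$ in the sense of distributions.

\section{A priori estimates for $(P_1^k)$ and $(P_2^k)$}

\subsection{Contraction and a reverse H\"older inequality}

\begin{lemma}\label{lemKato}
Let $(u_i,v_i)$, $i=1,2$, solve the differential equations in \eqref{sys} with rates $k_i$. Then $A=(u_1-u_2)^+$, $B=(v_1-v_2)^-$ and $g=|k_1-k_2|F(u_1,v_1)$ satisfy
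\begin{equation}\label{kato}
(A+B)_t\le(d_uA+d_vB)_{xx}+g .
\end{equation}
If both pairs satisfy the boundary conditions of $(P_2^k)$, then \eqref{kato} holds across $x=0$ for the even extensions.
\end{lemma}

\begin{proof}
Use Kato's inequality and note that $(1_{u_1>u_2}-1_{v_1<v_2})(F(u_1,v_1)-F(u_2,v_2))\ge0$ by (iii). At $x=0$, the extension of $A$ has a convex corner and $B$ carries no flux.
\end{proof}

As in \cite{CH}, this gives the comparison principle and, for two solutions with the same $k$,
\begin{equation}\label{contr}
t\mapsto\|u_1-u_2\|_{L^1(\Omega)}+\|v_1-v_2\|_{L^1(\Omega)}\quad\text{is non-increasing.}
\end{equation}
Hence the solutions constructed in \cite{CH} for $C^2$ data extend uniquely to our class of data, and $0\le u,v\le M$. They are classical for $t>0$ if $d_v>0$. If $d_v=0$, then $u\in W^{2,1}_{p,loc}$ for $t>0$ and all $p<\infty$. Moreover $u,u_x,u_t$ are continuous there, because $R$ is H\"older continuous in $t$ uniformly in $x$. Near $x=0$ in $(P_2^k)$ we extend $u-U_0$ and $\hu$ oddly and $v$ evenly.

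Comparing a solution with its translates and dilates and passing to the limit in difference quotients, we see that \eqref{kato} also holds in the following cases.
\begin{itemize}
\item[(D1)] $A=(\cX u)^+$, $B=(\cX v)^-$, $g=0$. Here $\cX=\pm\partial_t$ or, in the interior when $d_v>0$, $\cX=\pm\partial_t+K\partial_x$ with $K$ constant.
\item[(D2)] $A=|Su|$, $B=|Sv|$, $g=4R$, where $d_v>0$ and $S=2t\partial_t+x\partial_x$.
\end{itemize}

We need two standard estimates for solutions of $h_t-dh_{xx}=g$ in $\cC_1=\cC_1(0,0)$:
\begin{align}
\|h_t\|_{L^{1/4}(\cC_{1/2})}+\|h_x\|_{L^1(\cC_{1/2})}&\le C\big(\|h\|_{L^1(\cC_1)}+\|g\|_{L^1(\cC_1)}\big),\label{CZ}\\
\|h(\cdot,0)\|_{C^{1/2}(-1/2,1/2)}&\le C\big(\|h\|_{L^1(\cC_1)}+\sup_t\|g(\cdot,t)\|_{L^1(-1,1)}\big).\label{hold}
\end{align}
To obtain them, write $h$ as the heat potential of $g$ plus a caloric function. The bound on $h_t$ follows from the fact that the time derivative of the heat potential is of weak type $(1,1)$ \cite{FR}. The other bounds follow by integrating the heat kernel. We also use the mean-value inequality: a non-negative subcaloric function is bounded at $(x_0,t_0)$ by $C$ times its mean over $\cC_r(x_0,t_0)$.

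\begin{lemma}\label{lemRH}
Let $A,B\in L^2(\cC_1)$ and $g\in L^1(\cC_1)$ be non-negative and satisfy \eqref{kato}. Put $\cN=\|A\|_{L^{1/4}}+\|B\|_{L^q}+\|g\|_{L^1}$, where $q=1/4$ if $d_v>0$ and $q=1$ if $d_v=0$. Then
$$\operatorname*{ess\,sup}_{-1/4<t<0}\int_{-1/2}^{1/2}(A+B)\,dx+\|A\|_{L^2(\cC_{1/2})}\le C\cN .$$
\end{lemma}

\begin{proof}
Let $E=A+B$, $\tilde E=d_uA+d_vB$ and $\cM(r)=\|E\|_{L^1(\cC_r)}+\|g\|_{L^1}$. Take $\frac12\le r<r'\le1$ and put $\ell=r'-r$. Let $\chi$ be a cut-off function equal to $1$ on $\cC_r$ and vanishing near the parabolic boundary of $\cC_{r'}$. Testing \eqref{kato} with $\chi$ gives
\begin{equation}\label{rh1}
\sup_t\int\chi E\,dx\le C\ell^{-2}\cM(r').
\end{equation}
Let $N=\frac12e^{-|x|}*(\chi E)\ge0$. Then $N-N_{xx}=\chi E$, and $N$, $|N_x|$ are bounded by the right-hand side of \eqref{rh1}. Testing with $\chi N$, which is justified by mollifying \eqref{kato}, gives
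$$\frac12\frac{d}{dt}\int N\chi E\le\int\tilde E\,\big(-\chi^2E+\chi N+2\chi_xN_x+\chi_{xx}N\big)+\int N(\chi_tE+\chi g).$$
Since $E\tilde E\ge d_uA^2+d_vB^2$, it follows that
\begin{equation}\label{rh2}
\iint_{\cC_r}(d_uA^2+d_vB^2)\le C\ell^{-4}\cM(r')^2 .
\end{equation}
Now use $\|A\|_{L^1}\le\|A\|_{L^{1/4}}^{1/7}\|A\|_{L^2}^{6/7}$, the same inequality for $B$ if $d_v>0$, and Young's inequality. We get $\cM(r)\le\frac12\cM(r')+C\ell^{-12}\cN$. Iteration over radii with geometrically decreasing gaps yields $\cM(3/4)\le C\cN$. The lemma follows from \eqref{rh1} and \eqref{rh2}.
\end{proof}

\subsection{Bounds independent of $k$}

\begin{lemma}\label{lemLip}
For all $t>0$ and all intervals $I\subset\Omega$ with $|I|\le\sqrt t$,
\begin{equation}\label{lip}
\int_I(|u_t|+|v_t|+R)\,dx\le\frac C{\sqrt t},\qquad|u_x|+d_v|v_x|\le\frac C{\sqrt t}.
\end{equation}
Moreover, $u_t$ is bounded in $L^2_{loc}(\Omega\times(0,\infty))$ independently of $k$ and the data. If $d_v=0$, then $u_t\ge-C/t$.
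\end{lemma}

\begin{proof}
Take $t=1$. Testing the equation for $v$ with a cut-off function shows that $\iint R\le C$ on any $\cC_{1/2}(x_0,1)$. By \eqref{CZ}, $u_t$ is then locally bounded in $L^{1/4}$. So is $v_t$ if $d_v>0$, while $v_t=-R$ if $d_v=0$. Lemma \ref{lemRH} and (D1) with $\cX=\pm\partial_t$ give the bounds on $u_t$ and $v_t$.

Next, $\int\chi R=\int(d_vv\chi''-v_t\chi)\le C$ for a spatial cut-off $\chi$. Thus $u_{xx}$ and $d_vv_{xx}$ are bounded in $L^1(I)$, which gives the Lipschitz bounds. If $d_v=0$, then $(v_t)^+=0$. So $(u_t)^-$ is subcaloric by (D1), and the mean-value inequality applies.
\end{proof}

\begin{lemma}\label{lemMon}
For step data, $u\le U_0$ and $v\le V_0$, $u$ is non-increasing in $x$, and $v$ is non-decreasing in $x$.
\end{lemma}

\begin{proof}
The upper bounds follow from the maximum principle. For $(P_1^k)$, compare the solution with its translates. For $(P_2^k)$, let $A=(u(\cdot+h)-u)^+$ and $B=(v(\cdot+h)-v)^-$, and test \eqref{kato} with $\min\{x,1\}$:
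$$\int_0^\infty\min\{x,1\}(A+B)(x,t)\,dx\le\int_0^t(d_uA+d_vB)(0,s)\,ds .$$
Here $A(0,s)=0$. The right-hand side is therefore $o(h)$ as $h\downarrow0$, by \eqref{lip} and the condition $d_vv_x(0,s)=0$. Divide by $h$ and let $h\downarrow0$.
\end{proof}

Away from the free boundary, an $L^1$ bound for the error implies a uniform one.

\begin{lemma}\label{lemOut}
Let $\cC=\cC_r(x_0,t_0)$ lie in $\{\tau\le t\le1\}$, with $\tau>0$, and not meet the free boundary. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $\Omega=\R$ and $\cC\subset\{x<\min(0,\xi(t))\}$;
\item[(b)] $d_v>0$ and $\cC\subset\{x>\max(0,\xi(t))\}$;
\item[(c)] $d_v>0$ and $|x_0|\le J$.
\end{itemize}
Put $\cN=\iint_{\cC}(|\hu|+|\hv|)$. Then the $C^{1/2}$ norms of $\hu(\cdot,t_0)$ and $d_v\hv(\cdot,t_0)$ on $|x-x_0|\le r/100$ are at most $C\cN$, where $C$ may depend on $r$, $\tau$ and, in case (c), $J$.
\end{lemma}

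\begin{proof}
We treat cylinders to the left of the free boundary; on the right, exchange the roles of $u$ and $v$. The cylinder is shrunk at each step. We have $\hv=v$ and $\hu_t-d_u\hu_{xx}=-R=v_t-d_vv_{xx}$. The equation for $v$ gives $\iint R+\sup_t\int v\le C\cN$. By \eqref{CZ}, the first derivatives of $\hu$, and those of $v$ if $d_v>0$, are at most $C\cN$ in $L^{1/4}$.

In case (a) we have $u^\infty_t\le0$, so $(u_t)^+\le|\hu_t|$. Lemma \ref{lemRH} and (D1) give $\int(v_t)^-dx\le C\cN$ at each time. Hence $\int\chi R=\int(d_vv\chi''-v_t\chi)\le C\cN$.

In case (c) we have $Su=S\hu$. Lemma \ref{lemRH} and (D2) give $\int|Sv|\,dx\le C\cN$. Hence
$$\int\chi R=\int v\Big(d_v\chi''-\frac{(x\chi)'}{2t}\Big)-\int\frac{\chi\,Sv}{2t}\le C\cN .$$
In both cases \eqref{hold} completes the proof.
\end{proof}

\section{The case of two mobile reactants: $d_v>0$}

\subsection{Preliminary estimates}

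Put $\Sigma=\sup_{\Omega\times[1/4,1]}(|\hu|+|\hv|)$. The function $\delta(\lambda)$ is decreasing, and $\lambda\delta(\lambda)=1/F(\delta,\delta)$ is non-decreasing.

If $\min\{u,v\}=s$ at $(x,1)$, then by \eqref{lip} we have $u,v\ge s/2$ on an interval of length $cs$. So $ksF(s/2,s/2)\le C$, again by \eqref{lip}. By scaling,
\begin{equation}\label{seg}
\min\{u,v\}\le C\delta(kt).
\end{equation}
Considering separately the cases $u\ge v$ and $u<v$, we also find
\begin{equation}\label{alg}
\zeta=\tilde d\,\omega+(d_u-d_v)\min\{u,v\},\qquad|\hu|+|\hv|\le|\omega|+2\min\{u,v\},
\end{equation}
where $\tilde d(x,t)$ lies between $d_u$ and $d_v$.

The key estimate controls each reactant on the side where its limit vanishes.

\begin{lemma}\label{lemCone}
There is $r_0>0$ such that, for $1-r_0^2\le t\le1$ and every interval $I\subset(\xi(t)-r_0,\xi(t)+r_0)$,
\begin{gather}
\int_{\xi(t)}^{\xi(t)+r_0}(|u_t|+|u_x|)\,dx+\int_{\xi(t)-r_0}^{\xi(t)}(|v_t|+|v_x|)\,dx\le C\Sigma,\label{cone1}\\
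\int_I(|u_t|+|v_t|)\,dx\le C(|I|+\Sigma).\label{cone2}
\end{gather}
\end{lemma}

\begin{proof}
Fix $r$ with $\cC_{2r}(a,1)\subset\Omega\times(\frac14,1]$. Take $K\ge1$ with $K\ge|x|/2t$ on this cylinder. For $\cX_\pm=\pm\partial_t+K\partial_x$ we have $\cX_\pm u^\infty=(K\mp x/2t)u^\infty_x\le0$, and likewise $\cX_\pm v^\infty\ge0$. Therefore
$$A_\pm:=(\cX_\pm u)^+\le|\cX_\pm\hu|,\qquad B_\pm:=(\cX_\pm v)^-\le|\cX_\pm\hv| .$$
Cover the part of $\cC_r(a,1)$ off the free boundary, with bounded overlap, by cylinders $\cC_\ell$. Choose these so that $\ell\asymp|x-\xi(t)|$ on $\cC_\ell$, and $\cC_{4\ell}$ lies in $\cC_{2r}(a,1)$ and avoids the free boundary.

On $\cC_{4\ell}$ one of $u,v$ is at most $\Sigma$, and its equation gives $\iint_{\cC_{2\ell}}R\le C\Sigma\ell$. By the rescaled form of \eqref{CZ}, the mean of $(A_\pm+B_\pm)^{1/4}$ over $\cC_\ell$ is at most $C(\Sigma/\ell^2)^{1/4}$. Summing, we get
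$$\iint_{\cC_r(a,1)}(A_\pm+B_\pm)^{1/4}\le C\Sigma^{1/4}\iint_{\cC_{2r}(a,1)}|x-\xi(t)|^{-1/2}\le C\Sigma^{1/4}.$$
But (D1) holds across the free boundary. So Lemma \ref{lemRH} gives $\int(A_\pm+B_\pm)\,dx\le C\Sigma$ at each time in $\cC_{r/2}(a,1)$.

Finally, $|u_t|+Ku_x\le A_++A_-$. Thus $\int(u_x)^+\le C\Sigma$, and on any interval in this cylinder
$$\int(|u_t|+|u_x|)\le C\Sigma+C\operatorname{osc}u .$$
The same holds for $v$. Now $u\le\Sigma$ to the right of $\xi(t)$ and $v\le\Sigma$ to the left, which gives \eqref{cone1}. The Lipschitz bound \eqref{lip} gives \eqref{cone2}.
\end{proof}

\begin{lemma}\label{lemHol}
There is $\alpha>0$ such that $|\zeta(x,1)-\zeta(x',1)|\le C\Sigma|x-x'|^\alpha$ for all $x,x'\in\Omega$.
\end{lemma}

\begin{proof}
Away from $x=a$ this is Lemma \ref{lemOut}. Near the free boundary write $x=\xi(t)+d(y)y$. Here we set $(d,\mu)=(d_u,v)$ for $y<0$ and $(d,\mu)=(d_v,u)$ for $y>0$. Then $d\,\omega=\zeta-(d_u-d_v)\mu$, and in the variables $(y,t)$ the equation $\omega_t=\zeta_{xx}$ becomes
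$$\zeta_t=\big(d^{-1}\zeta_y+g\big)_y,\qquad g=\xi'\omega+(d_u-d_v)\int_0^y\mu_t\,dy' .$$
By \eqref{cone1}, $|g|\le C\Sigma$. The De Giorgi--Nash theorem \cite[Ch.~III, Thm.~10.1]{LSU} bounds an interior H\"older norm of a weak solution of this equation by $C(\|\zeta\|_\infty+\|g\|_\infty)\le C\Sigma$.
\end{proof}

It remains to bound the error in a weak norm. For step data put $Q(x,t)=\int_0^t\zeta(x,s)\,ds$, so that $Q_{xx}=\omega$.

\begin{lemma}\label{lemPot}
There is $\nu>0$ such that, for step data, $0<\beta\le U_0/4$ and $T=1/(kF(\beta,\beta))$,
$$\|Q(\cdot,1)\|_\infty\le C\Big(\beta+\delta T^{\nu/2}+\int_0^{CT}\min\{1,\delta(ks)\}\,ds\Big).$$
\end{lemma}

\begin{proof}
By \eqref{alg}, $|Q_t-\tilde dQ_{xx}|\le C\min\{u,v\}$. For $(P_2^k)$ we also have $Q(0,t)=-d_v\int_0^tv(0,s)\,ds$.

By Lemma \ref{lemMon}, the set $I(s)=\{x:\min\{u,v\}(x,s)>\beta\}$ is an interval, and $R\ge1/T$ on it. So by \eqref{lip}, for $s\ge s_0:=C_1T$ with $C_1$ large,
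$$|I(s)|\le\ell_s:=CT/\sqrt s\le CC_1^{-1}\sqrt s .$$
For $(P_2^k)$ this forces $v(0,s)\le\beta$ when $s\ge s_0$. Indeed, otherwise $I(s)\supset(0,c\sqrt s)$ by \eqref{lip}. For $s\le s_0$ we have $v(0,s)\le C\min\{1,\delta(ks)\}$ by \eqref{seg}.

Let $D=\max\{d_u,d_v\}$ and $\nu=\min\{d_u,d_v\}/D$. Let $x_s$ be the midpoint of $I(s)$, or $0$ if $I(s)$ is empty. The function
$$\Psi_s(x,\tau)=\Big(\frac{\ell_s^2}{\ell_s^2+\tau}\Big)^{\nu/2}\exp\Big(-\frac{(x-x_s)^2}{4D(\ell_s^2+\tau)}\Big)$$
satisfies $\partial_\tau\Psi_s\ge d\,\partial_{xx}\Psi_s$ for every $d\in[\nu D,D]$, and $\Psi_s(\cdot,0)\ge c$ on $I(s)$. Define
$$q_s=\min\{1,\delta(ks)\}\ \ \text{for } s\le s_0,\qquad q_s=\beta+s^{-1}\delta\,\Psi_s\ \ \text{for } s>s_0 .$$
By \eqref{seg} and $\delta(ks)\le\delta/s$, we have $\min\{u,v\}(x,s)\le Cq_s(x,0)$ for $s\le1$. The maximum principle therefore gives $|Q(x,t)|\le C\int_0^tq_s(x,t-s)\,ds$ for $t\le1$. To conclude, note that if $s_0<1$,
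$$\int_{s_0}^1\frac1s\Big(\frac{T^2}{s(1-s)}\Big)^{\nu/2}ds\le CT^{\nu/2}.\qedhere$$
\end{proof}

\subsection{The rate of convergence when $d_v>0$}

\begin{theorem}\label{thmA}
Let $d_v>0$. The solutions of $(P_1^k)$ and $(P_2^k)$ satisfy \eqref{mainA} for all $k,t>0$. Conversely, there is $c>0$ such that the left-hand side of \eqref{mainA} is at least $c\,\delta(kt)$ whenever $\delta(kt)+\Theta/\sqrt t\le c$.
\end{theorem}

\begin{proof}
Let $e(t)$ denote the left-hand side of \eqref{mainA}. Let $Q$ belong to the solution with step data and the same $k$. By \eqref{contr}, $\|\omega-Q_{xx}\|_{L^1}\le\Theta$.

Take $t=1$, $x_0\in\Omega$ and $0<\ell\le1$. By Lemma \ref{lemHol}, either $|\zeta(x_0)|\le C\Sigma\ell^\alpha$, or $\zeta$ has one sign and $|\zeta|\ge|\zeta(x_0)|/2$ on $(x_0,x_0+\ell)$. In the second case, integrate $\omega$ against a non-negative bump function of unit mass supported in this interval, and use \eqref{alg}. In either case we obtain
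\begin{equation}\label{interp}
\|\zeta(\cdot,1)\|_\infty\le C\ell^\alpha\Sigma+C\ell^{-2}\Big(\|Q(\cdot,1)\|_\infty+\Theta+\sup_{|I|=1}\int_I\min\{u,v\}\,dx\Big).
\end{equation}
If $\delta\le\min\{1,U_0/4\}$, take $\beta=\delta$ in Lemma \ref{lemPot}. Then $T=\delta$, and $\|Q(\cdot,1)\|_\infty\le C\delta$. For a suitable fixed $\ell$, \eqref{seg}, \eqref{alg} and \eqref{interp} give $e(1)\le\frac18\Sigma+C(\delta+\Theta)$. This is trivial for larger $\delta$.

Put $b(t)=\delta(kt)+\Theta/\sqrt t$. By scaling,
$$e(t)\le\tfrac18\sup_{[t/4,t]}e+Cb(t),\qquad\sup_{[t/4,t]}b\le4b(t).$$
The supremum of $e/b$ over any $(0,t_1]$ is finite, and hence it is at most $2C$. This proves \eqref{mainA}.

For the converse, suppose that $e(1)\le\theta^2\delta$ with $\theta$ small. On $I=(a-\theta\delta,a+\theta\delta)$ we have $u,v\le\delta$, so $\int_IR\le2\theta$. By \eqref{cone2} and \eqref{mainA}, the oscillation of $u_x$ on $I$ is at most $C(\theta+\delta+\Theta)$. But the mean of $u_x$ is $-j/d_u+O(\theta+\delta)$ on the left half of $I$, and $O(\theta)$ on the right half. This is impossible if $\theta$ and $\delta+\Theta$ are small.
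\end{proof}

\subsection{The reaction zone when $d_v>0$}

In Theorems \ref{thmprofA} and \ref{thmprofB}, each of $k$, $t$ and the data may vary. Thus the fast-reaction and long-time limits are both included.

\begin{theorem}\label{thmprofA}
Let $d_v>0$, $F=u^mv^n$ with $m,n>0$, and $\eps=(kt)^{-1/(m+n+1)}$. The problem
\begin{equation}\label{innerA}
d_uU''=U^mV^n,\qquad d_uU-d_vV=-jy\qquad(y\in\R)
\end{equation}
has a unique non-negative solution for which $\Phi:=\min\{d_uU,d_vV\}$ is bounded. Suppose that $kt\to\infty$ and $\Theta/\sqrt t\to0$.
\begin{itemize}
\item[(i)] If $x_*$ is any zero of $(d_uu-d_vv)(\cdot,t)$, then $\eps^{-1}(u,v)(x_*+\eps\sqrt t\,y,t)\to(U,V)(y)$ locally uniformly in $y$.
\item[(ii)] If $\Theta/\sqrt t=o(\eps)$, as holds for step data, then uniformly on $\Omega$,
$$u=u^\infty+\frac{\eps}{d_u}\Phi\Big(\frac{\eta-a}{\eps}\Big)+o(\eps),\qquad v=v^\infty+\frac{\eps}{d_v}\Phi\Big(\frac{\eta-a}{\eps}\Big)+o(\eps).$$
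\end{itemize}
\end{theorem}

\begin{proof}
For two solutions of \eqref{innerA}, the function $d_u|U_1-U_2|=d_v|V_1-V_2|$ is bounded and convex, hence constant. The constant is zero, since otherwise $U_1^mV_1^n\ne U_2^mV_2^n$. Existence will follow from the proof of (i).

(i) Take $t=1$, and put $z=d_uu-d_vv$ and $z^\infty=z-\zeta$. Note that $z^\infty\in C^1$ and $z^\infty_x(a)=-j$. By Theorem \ref{thmA}, $\Sigma\to0$, so $x_*\to a$. Since $z_{xx}=u_t-v_t$, \eqref{cone2} shows that $z_x\to-j$ uniformly on every interval shrinking to $a$.

The rescaled functions $(\tilde u,\tilde v)$ are uniformly Lipschitz, and $\min\{\tilde u,\tilde v\}\le C$ by \eqref{seg}. Moreover $d_u\tilde u-d_v\tilde v\to-jy$ locally uniformly. By \eqref{cone2},
$$\int_{-L}^L|d_u\tilde u''-\tilde u^m\tilde v^n|\,dy=\int_{|x-x_*|<L\eps}|u_t|\,dx\to0 .$$
So the family is locally compact, and every subsequential limit solves \eqref{innerA}.

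(ii) Now $\Sigma\le C\eps$. Take $\beta=\theta\eps$ in Lemma \ref{lemPot}, so that $T=\theta^{-m-n}\eps$ and $kT\to\infty$. Then $\|Q(\cdot,1)\|_\infty\le C\theta\eps+o(\eps)$. By \eqref{lip} and \eqref{seg}, we also have $\int_I\min\{u,v\}\le\beta+C\eps T$ for $|I|=1$. Since $\theta$ and $\ell$ are arbitrary, \eqref{interp} gives $\|\zeta(\cdot,1)\|_\infty=o(\eps)$. In particular, $x_*=a+o(\eps)$.

We have $d_uu=z^++\min\{d_uu,d_vv\}$ and $d_vv=z^-+\min\{d_uu,d_vv\}$. In view of (i), it remains to show that $s:=\eps^{-1}\min\{u,v\}(x,1)$ is uniformly small when $|x-a|\ge L\eps$ with $L$ large. The same is then true of $\Phi(y)$ for large $|y|$. At such a point $|z|\ge cL\eps$ for large $k$, so $\max\{u,v\}\ge cL\eps$. Integrating $R$ over an interval of length $cs\eps$ and using \eqref{lip}, we get $s^{m+1}L^n\le C$ or $s^{n+1}L^m\le C$.
\end{proof}

\section{The case of one immobile reactant: $d_v=0$}

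\subsection{Preliminary estimates}

In this section $d=d_u$ and $c_*=a/2=\xi'(1)$. By (iii), the equation for $\cV_\lambda$ has a forward comparison principle. For $\theta\ge1$ this gives $\cV_\lambda(\theta s)\le\cV_{\theta\lambda}(s)\le\cV_\lambda(s)$. So $\rho(\lambda)$ is non-increasing and $\lambda\rho(\lambda)$ is non-decreasing. Also, $\cV_\lambda(s)\le\rho(\lambda)/s$ for $s\le1$, and $\int_0^L\cV_\lambda\le L\rho(\lambda)$ for $L\ge1$. Define $\gamma=\gamma(\lambda)$ by $\lambda\gamma F(\gamma,V_0/2)=1$. It has the same monotonicity properties as $\rho$.

\begin{lemma}\label{lemODE}
\begin{itemize}
\item[(a)] If $u(x,t')\ge s-K(t-t')$ for $0\le t-s/K\le t'\le t$, then $v(x,t)\le\cV_{k/K}(s)$.
\item[(b)] $\gamma(\lambda)\le C\rho(\lambda)$ for $\lambda\ge1$.
\item[(c)] If $v(x,t)\ge V_0/2$, then $\int_0^tu(x,t')\,dt'\le Ct\gamma(kt)$.
\item[(d)] There is $c_1>0$ such that, if $s=u(x,t)$ and $v(\cdot,t)\ge V_0/2$ on at least half of $(x,x+c_1s\sqrt t)$, then $s\le C\gamma(kt)$.
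\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is the comparison principle in the variable $s-K(t-t')$. For (b) we may assume that $s_1=4\rho/V_0\le1$. Then $\cV_\lambda$ falls from $V_0/2$ to $V_0/4$ within $[0,s_1]$, so $\lambda s_1F(s_1,V_0/2)\ge V_0/4$. For (c), take $t=1$. Then $u\le\gamma+M\gamma\,kF(u,V_0/2)\le\gamma-M\gamma v_t$, and we integrate in time. Part (d) is proved in the same way as \eqref{seg}.
\end{proof}

The convergence theorem of \cite{CH}, together with \eqref{contr} and \eqref{lip}, shows the following. As $k\to\infty$ and $\Theta\to0$, we have $\hu\to0$ locally uniformly for $t>0$, and $\hv(\cdot,t)\to0$ in $L^1_{loc}$, locally uniformly in $t>0$. For step data, Lemma \ref{lemMon} gives in addition $\|\hu(\cdot,1)\|_\infty\to0$.

Our next result justifies the quasi-stationary approximation, for every $F$. Let $\Xi(t)$ denote the total variation of $(u_0,v_0)$ on $(\xi(t)/4,\infty)$.

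\begin{lemma}\label{lemQS}
Suppose that $k\to\infty$, $\Theta\to0$ and $\Xi(1)\to0$. Then at $t=1$, for each small $r>0$,
$$\limsup\Big(\int_{a-r}^{a+r}\big(|u_t|+|R-c_*v_x|\big)+\sup_{|x-a|<r}|du_x+c_*(V_0-v)|\Big)\le Cr ,$$
where $v_x$ is understood as a measure.
\end{lemma}

\begin{proof}
Off the free boundary, $R=-v_t\to0$ in $L^1_{loc}$. By \eqref{CZ} and the $L^2$ bound in Lemma \ref{lemLip}, both $\hu_t$ and $\hu_x$ tend to $0$ in $L^1_{loc}$ there.

Apply \eqref{kato} to spatial translates. For a cut-off $\chi$ supported in $(a/4,\infty)$, this gives
$$\int\chi|v_x(\cdot,t)|\le C\,\Xi(1)+d\int_0^t\!\!\int|\chi''||u_x| .$$
The right-hand side is bounded, by \eqref{lip}. By dominated convergence it tends to zero if $\chi$ is supported in $(\xi(t),\infty)$.

Let $\Delta_hg=h^{-1}(g(x+c_*h,t+h)-g(x,t))$ and $E=|\Delta_hu|+|\Delta_hv|$. By \eqref{kato}, $E_t\le d|\Delta_hu|_{xx}$. Choose a smooth non-decreasing function $\varphi$ that vanishes on $(-\infty,-3]$, is convex on $[-3,-2]$, has slope $1$ on $[-2,1]$, is concave on $[1,2]$, and is constant on $[2,\infty)$. Let $\chi$ be a cut-off with $\chi=1$ for $x\le2a$ and $\chi=0$ for $x\ge3a$. Put
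$$G(t)=\int E\,\varphi\Big(\frac{x-\xi(t)}r\Big)\chi(x)\,dx,\qquad\tfrac12\le t\le1 .$$
Since $\xi'\ge c_*$ and $\varphi\le C\varphi'$ on $(-\infty,1]$,
$$G'\le-\frac crG+\frac C{r^2}\int_{\xi-3r}^{\xi-2r}|\Delta_hu|\,dx+C_r\int_{\xi+r}^{3a}E\,dx .$$
Integrate this inequality, let $h\to0$, and then pass to the limit in the lemma. The quantity $G(1/2)$ stays bounded, and the last term disappears by the first two paragraphs. In the middle term, $|\Delta_hu|$ is replaced by
$$|u^\infty_t+c_*u^\infty_x|=|c_*-x/2t|\,|u^\infty_x|\le C(r+1-t).$$
By lower semicontinuity of the total variation, at $t=1$,
$$\limsup\int_{a-r}^{a+r}\big(|u_t+c_*u_x|+|v_t+c_*v_x|\big)\le Ce^{-c/r}+C\int_0^{1/2}e^{-cs/r}\,\frac{r+s}r\,ds\le Cr .$$
With \eqref{lip}, this bounds the integral in the statement. That integral bounds the variation of $du_x+c_*(V_0-v)$, whose mean over $(a,a+r)$ tends to zero.
\end{proof}

For step data, $v(\cdot,t)$ is monotone, continuous for $x>0$, and zero for $x<0$. Fix a smooth non-increasing function $\Lambda$ equal to $1$ on $[0,V_0/2]$ and to $0$ on $[3V_0/4,\infty)$. We locate the front by
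$$\sigma(t)=\int_0^\infty\Lambda(v(x,t))\,dx .$$
Then $v\le3V_0/4$ for $x<\sigma(t)$ and $v\ge V_0/2$ for $x>\sigma(t)$. As before, let $Q=\int_0^t\zeta$. Thus $Q_t=d\hu$, $Q_{xx}=\omega$ and $Q_t-dQ_{xx}=d\hv$.

\begin{lemma}\label{lemWidth}
For step data and all $k,t>0$,
\begin{equation}\label{width}
\int_{x<\sigma(t)}v\,dx+\int_{x>\sigma(t)}(u+V_0-v)\,dx\le C\sqrt t\,\rho(kt),\qquad0\le Q\le Ct\rho(kt).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{lip}, $\int_0^\infty(u+V_0-v)\,dx=-d\int_0^tu_x(0,s)\,ds\le C\sqrt t$. So $\sigma\le C\sqrt t$, and the lemma holds when $kt$ is bounded. Now let $t=1$ and $k\to\infty$.

We have $\sigma'=\int|\Lambda'(v)|R\,dx$ and $\int|\Lambda'(v)|v_x=1$. Lemma \ref{lemQS} and scaling therefore give $\sigma-\xi\to0$ and $\sigma'-\xi'\to0$, uniformly on $[\frac14,1]$. They also give $u_x\le-c$ on $[\xi(t)-r_0,\sigma(t)]$, for some fixed $r_0>0$. By monotonicity, $u(x,t)\ge c(\sigma(t)-x)$ for $x\ge0$ and $\frac14\le t\le1$. Lemma \ref{lemODE}(a) now yields, for a fixed $K$,
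\begin{equation}\label{behind}
v(x,1)\le\cV_{k/K}\big(c(\sigma(1)-x)\big),\qquad0\le x\le\sigma(1).
\end{equation}
This bounds the first integral in \eqref{width}.

Next consider the line $x=l(t):=\sigma(1)-c'(1-t)$, where $c'=a/8$. We claim that $u\le K\gamma$ on this line for $0\le t\le1$, where $\gamma=\gamma(k)$ and $K$ is again fixed. For $t\ge\frac14$ we have $l\ge\sigma$, and Lemma \ref{lemODE}(d) applies. For $t\le\frac14$, Lemma \ref{lemODE}(c) gives $\int_0^{1/4}u(x,t)\,dt\le C\gamma$ for $x\ge5a/8$. The claim then follows from the mean-value inequality, with $u$ extended by zero to $t<0$.

Define $W(s)\in[0,V_0]$ and $\bar U(y)\ge0$, for $s,y\ge0$, by
$$(W^2)'=\frac{2dk}{c'^2}F(s,V_0-W),\quad W(0)=0;\qquad d\bar U'=-c'W(\bar U),\quad\bar U(0)=K\gamma .$$
Then $\bar U$ decreases to $0$, and $d\bar U''=kF(\bar U,V_0-W(\bar U))$. So the pair $\bar u=\bar U(x-l(t))$, $\underline v=V_0-W(\bar u)$ satisfies
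$$\bar u_t\ge d\bar u_{xx}-kF(\bar u,\underline v),\qquad\underline v_t=-kF(\bar u,\underline v).$$
Inequality \eqref{kato} holds for $A=(u-\bar u)^+$ and $B=(v-\underline v)^-$, with $g=0$. Both vanish initially, $A$ vanishes on the line, and $l'>0$. Hence $A=B=0$ for $x>l(t)$. It follows that, for $y\ge0$,
\begin{equation}\label{ahead}
\int_{\sigma(1)+y}^\infty(V_0-v(x,1))\,dx\le\frac d{c'}\bar U(y),\qquad u(\sigma(1),t)\le\bar U(c'(1-t)).
\end{equation}
Comparison with the heat equation on $x>\sigma(1)$ gives
\begin{equation}\label{ahead2}
\int_{\sigma(1)}^\infty u(x,1)\,dx\le C\int_0^1\bar U(c's)\,s^{-1/2}\,ds .
\end{equation}
Since $\bar U\le K\gamma\le C\rho$, the first estimate in \eqref{width} is proved, and by scaling it holds for all $k,t$.

Where $Q<0$ we must have $x<\xi(t)$, and there $\hv\ge0$. So $Q\ge0$ by the maximum principle. For $t\le1$ and $x\ge\sigma(t)$, Lemma \ref{lemODE}(c) gives $Q\le C\gamma$. Elsewhere $Q_t-dQ_{xx}\le dv$. Hence
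$$Q(x,1)\le C\gamma+C\int_0^1(1-s)^{-1/2}\sqrt s\,\rho(ks)\,ds\le C\rho,$$
because $\rho(ks)\le\rho/s$.
\end{proof}

We now pass from $L^1$ bounds to uniform bounds, for general data. The function $\eta e^{-\eta^2/4d}$ solves $dg''+\frac\eta2g'+pg=0$ with $p=1$. By continuous dependence, there are $p>1$, $\eta_1<0$ and a solution $g$ of this equation with $g\ge1$ on $[\eta_1,a]$. Extend $g$ continuously by constants outside this interval. Put
$$X(t)=\|\hu(\cdot,t)\|_\infty,\qquad Y(t)=t^{-1/2}\big(\|\hv(\cdot,t)\|_{L^1(\Omega)}+\|\hu(\cdot,t)\|_{L^1(\Omega\cap\{\eta<\eta_1/2\})}\big).$$

\begin{lemma}\label{lemSup}
There are $L>4$ and $c_0>0$ with the following property. Let $X_*=\sup_{[1/L,1]}X$ and $b=\rho+\sup_{[1/L,1]}Y$. If $X_*+b\le c_0$, then
$$X(1)\le\frac{X_*}{2L}+Cb .$$
\end{lemma}

\begin{proof}
Fix $L>4$ with $4^pL^{-p}\max g\le1/(2L)$. Constants may now depend on $L$.

\emph{Step 1: the outer regions.} Let $1/L\le t\le1$. The set where $x>\xi(t)$ and $v<V_0/2$ has measure at most $Cb$. So Lemma \ref{lemODE}(b),(d) gives $u\le Cb$ for $\eta\ge a$. For $t\ge2/L$, Lemma \ref{lemOut}(a) gives $|\hu|\le Cb$ when $\eta\le\eta_1$.

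\emph{Step 2: non-degeneracy.} We claim that there are $K,r_0$ such that
\begin{equation}\label{nondeg}
u_x\le-c\qquad\text{if}\quad Kb\le\xi(t)-x\le r_0,\quad 2/L\le t\le1 .
\end{equation}
Let $h=K_1b$ and $\bar u(x)=h^{-1}\int_{t-h}^tu(x,s)\,ds$. Since $u_t\ge-C$,
$$d\bar u''\ge-C+h^{-1}\big(v(\cdot,t-h)-v(\cdot,t)\big).$$
The last term is non-negative. Its integral over $(\xi(t-h),\xi(t))$ is at least $c_*V_0-2/K_1\ge c$, if $K_1$ is large. As $0\le\bar u\le Cb$ for $x\ge\xi(t)$, the bound $\bar u''\ge-C$ gives $\bar u'(\xi(t))\le C\sqrt b$. Hence $\bar u'\le-c$ on $[\xi(t)-r_0,\xi(t-h)]$, if $r_0$ and $c_0$ are small. Therefore
$$u(x,t)\ge\bar u(x)-Ch\ge c(\xi(t)-x)-Cb\qquad\text{for }0\le\xi(t)-x\le r_0 .$$
Since $u(\xi(t),t)\le Cb$ and $u_{xx}\ge-C$, \eqref{nondeg} follows after decreasing $r_0$.

\emph{Step 3: barriers.} Let
$$\phi=4^pX_*(Lt)^{-p}g(\eta)+K_2b(1+t),$$
where $K_2$ is large and $c_0\le1/K_2$. Then $\phi_t-d\phi_{xx}=K_2b$ for $\eta_1<\eta<a$. Also $|\hu|<\phi$ for $2/L\le t\le4/L$, for $\eta\notin(\eta_1,a)$ with $t\ge2/L$, and at $x=0$ in $(P_2^k)$. Since $\hu$ is subcaloric for $\eta<a$, we get $\hu\le\phi$ for $2/L\le t\le1$.

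For the lower bound, let $H=u^\infty-\phi$. Choose $K_3\ge LM$ with $|H_t|\le K_3$ on $\Omega\times[1/L,1]$. If $c_0$ is small, then $H_x\le-c$ for $\eta_1<\eta<a$. Put
$$\cV=\cV_{k/K_3},\qquad\Gamma(s)=\int_0^se^{K_4\cV(s')}\,ds',$$
with $K_4$ to be chosen. Then $\Gamma'\ge1$, and $s\le\Gamma(s)\le s+C\rho$ on $[0,M]$. It suffices to prove that $\Gamma(u)>H$ for $2/L\le t\le1$.

Suppose not, and let $(x_0,t_0)$ be a first point of equality. Then $t_0>4/L$, $x_0\in\Omega$ and $\eta_1<x_0/\sqrt{t_0}<a$. Since $u^\infty\ge\phi$ at this point, $\xi(t_0)-x_0\ge Kb$ if $K_2$ is large. Put $s=u(x_0,t_0)$.

We have $|u_x(x_0,t_0)|\ge c_2$, with $c_2>0$ independent of $K_4$. If $\xi(t_0)-x_0\le r_0$, this is \eqref{nondeg}. Otherwise $s\ge c$, so $\Gamma'(s)\le2$ for small $c_0$, and $u_x=H_x/\Gamma'(s)$. Fix $K_4=K_3/(dc_2^2)$.

For $2/L\le t\le t_0$,
$$\Gamma(u(x_0,t))\ge H(x_0,t)\ge\Gamma(s)-K_3(t_0-t),$$
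and hence $u(x_0,t)\ge s-K_3(t_0-t)$. Lemma \ref{lemODE}(a) and continuous dependence for the equation of $v$ give $\limsup_{x\to x_0}v(x,t_0)\le\cV(s)$. Thus $\limsup_{x\to x_0}R(x,t_0)\le K_3|\cV'(s)|$. Consequently, for $t=t_0$ and almost every $x$ near $x_0$,
$$(\partial_t-d\partial_{xx})(\Gamma(u)-H)=\Gamma'(u)\big(dK_4|\cV'(u)|u_x^2-R\big)+K_2b\ge K_2b/2 .$$
The time derivative of $\Gamma(u)-H$ is continuous, and it is non-positive at $(x_0,t_0)$. So $(\Gamma(u)-H)(\cdot,t_0)$ is strictly concave near its minimum point $x_0$, which is absurd.
\end{proof}

\subsection{The rate of convergence when $d_v=0$}

\begin{theorem}\label{thmB}
Let $d_v=0$. The solutions of $(P_1^k)$ and $(P_2^k)$ satisfy \eqref{mainB} for all $k,t>0$. For step data and all sufficiently large $kt$,
$$\|u-u^\infty\|_{L^\infty(\Omega)}+t^{-1/2}\|v-v^\infty\|_{L^1(\Omega)}\ge c\,\rho(kt).$$
\end{theorem}

\begin{proof}
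\emph{Upper bound for step data.} Take $t=1$. In $x<0$ the function $Q$ is caloric, vanishes initially, and is at most $C\rho$. So $|\hu|=|Q_t|/d\le C\rho e^{-cx^2}$ for $x\le\eta_1/2$.

For $x\le x_1:=\min\{a,\sigma\}$, integration of $Q_{xx}=\omega$ gives
\begin{equation}\label{mass}
-Q_x(x)=V_0(\sigma-a)+\int_x^\infty\hu-\int_x^\sigma v+\int_\sigma^\infty(V_0-v).
\end{equation}
Given a small $r$, choose $x\in(x_1-r,x_1)$ with $|Q_x(x)|\le C\rho/r$. Then \eqref{width} gives
$$V_0|\sigma-a|\le C\rho/r+(r+|\sigma-a|)X(1).$$
Since $X(1)\to0$ as $k\to\infty$, we obtain $Y(1)\le C\rho/r+CrX(1)$ for large $k$. In particular, $Y(1)\to0$.

For step data, $X$ and $Y$ depend only on $\lambda=kt$. Fixing $r$ small and using Lemma \ref{lemSup}, we find that for large $\lambda$,
$$X(\lambda)\le\frac3{4L}\sup_{[\lambda/L,\lambda]}X+C\rho(\lambda).$$
Since $\rho(\lambda/L)\le L\rho(\lambda)$, the ratio $X/\rho$ is bounded. Hence so is $Y/\rho$. Together with \eqref{width}, this proves \eqref{mainB} for step data. When $kt$ is bounded, \eqref{mainB} follows directly from \eqref{width}, $\sigma\le C\sqrt t$ and the Gaussian bound above.

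\emph{Upper bound for general data.} Put $b(t)=\rho(kt)+\Theta/\sqrt t$. By \eqref{contr}, the $L^1$ part of \eqref{mainB} holds. With \eqref{lip}, it gives $X\le C\sqrt b$. So Lemma \ref{lemSup} yields
$$X(t)\le\frac1{2L}\sup_{[t/L,t]}X+Cb(t)$$
when $b(t)$ is small, and this inequality is trivial otherwise. As $b(t/L)\le Lb(t)$, we conclude that $X\le Cb$.

\emph{Lower bound.} Take $t=1$, and let $e=X(1)+\|\hv(\cdot,1)\|_{L^1}$. By \eqref{mainB} and monotonicity, there is $K$ such that $v\ge V_0/2$ for $x\ge\xi(t)+K\rho$ and $\frac12\le t\le1$. Given $x\in[3a/4,a]$, define $t_x\ge\frac12$ by $\xi(t_x)=x-K\rho$. For $t_x\le t\le1$,
$$u(x,t)\le s(t):=K_1(\rho+t-t_x),$$
where we take $K_1\ge\max\{1,2/V_0\}$. Then $\cV_k(s(t))$ is a subsolution of the equation for $v(x,\cdot)$, and it starts at or below $V_0/2$. Hence, for some fixed $K_2\ge4/a$,
\begin{equation}\label{low}
v(x,1)\ge\cV_k\big(K_2(\rho+a-x)\big),\qquad3a/4\le x\le a .
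\end{equation}
In particular, $\int_{K_2\rho}^1\cV_k\le K_2e$.

Let $\beta=\min\{V_0/2,1/(2K_2)\}$, and let $I$ be the interval on which $\beta/2\le v(\cdot,1)\le\beta$. It lies within distance $Ce$ of $a$. So $|I|\le s$ and $u\le s$ on $I$, where $s=Ce$. By Lemma \ref{lemQS}, $\int_IR\ge c_*\beta/4$ for large $k$, whence $ksF(s,\beta)\ge c$. The equation for $\cV_k$ then forces $\cV_k(K_3s)\le\beta$ for a fixed $K_3$. Therefore
$$\rho=\int_0^1\cV_k\le MK_3s+\beta K_2\rho+K_2e\le Ce+\rho/2 .\qedhere$$
\end{proof}

\subsection{The reaction zone when $d_v=0$}

\begin{theorem}\label{thmprofB}
Let $d_v=0$, $F=u^mv^n$ with $m,n>0$, and $\eps=(kt)^{-1/(m+1)}$. The problem
\begin{equation}\label{innerB}
d_uU'=-\frac a2(V_0-V),\qquad\frac a2V'=U^mV^n\qquad(y\in\R),\qquad V(0)=\frac{V_0}2,
\end{equation}
has a unique solution with $U\ge0$ and $0\le V\le V_0$. Suppose that $kt\to\infty$, $\Theta/\sqrt t\to0$ and $\Xi(t)\to0$. Let $x_*=\inf\{x>\xi(t)/2:v(x,t)\ge V_0/2\}$.
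\begin{itemize}
\item[(i)] $(\eps^{-1}u,v)(x_*+\eps\sqrt t\,y,t)\to(U,V)(y)$ locally uniformly in $y$.
\item[(ii)] For step data and $n<m+2$,
$$\frac{x_*-a\sqrt t}{\eps\sqrt t}\to\frac1{V_0}\int_\R\big(V(y)-V_01_{y>0}\big)\,dy .$$
\item[(iii)] For step data and $n\ge m+2$, we have $c\rho(kt)\le x_*/\sqrt t-a\le C\rho(kt)$ for large $kt$. In particular, $(x_*-a\sqrt t)/(\eps\sqrt t)\to+\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
In \eqref{innerB}, $V$ is non-decreasing and $U\ge0$. So $V\to V_0$ and $U\to0$ as $y\to\infty$. Where $V>0$, it follows that
$$\frac{d\,U^{m+1}}{m+1}=c_*^2\int_V^{V_0}(V_0-s)s^{-n}\,ds .$$
Thus $V$ solves an autonomous equation that is locally Lipschitz for $0<V<V_0$. With monotonicity, this gives uniqueness. Existence will follow from the proof of (i). From now on $t=1$.

(i) By Lemma \ref{lemODE}(a), $v\to0$ uniformly on $[a/2,a-r]$ for each $r>0$. Since also $\hv\to0$ in $L^1_{loc}$, we have $x_*\to a$. By Lemma \ref{lemQS}, $\int_{a-r}^{a+r}(v_x)^-\le Cr+o(1)$. So $v\ge V_0/4$ on $(x_*,a+r)$ for small $r$, and \eqref{lip} gives $u(x_*)\le C\eps$ as in Lemma \ref{lemODE}(d).

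The rescaled function $\tilde u$ is therefore locally bounded and uniformly Lipschitz, and $\tilde v\le V_0+\Xi(1)$. On bounded intervals, Lemma \ref{lemQS} gives $c_*\tilde v'-\tilde u^m\tilde v^n\to0$ in total variation and $d\tilde u'+c_*(V_0-\tilde v)\to0$ uniformly. Hence subsequences converge locally uniformly, and every limit solves \eqref{innerB}.

Before proving (ii) and (iii), we collect some consequences of the previous lemmas. By (i), $\sigma=x_*+O(\eps)$. In the proof of Lemma \ref{lemWidth} we now have $\bar U(y)=\eps\tilde U(y/\eps)$, where $\tilde U$ is a fixed function tending to $0$ at infinity. So \eqref{ahead} and \eqref{ahead2} give
\begin{equation}\label{small}
\int_\sigma^\infty(V_0-v)=O(\eps),\qquad\int_\sigma^\infty u=o(\eps),\qquad\sup_{x\ge\sigma}Q=o(\eps).
\end{equation}
By \eqref{mainB} and \eqref{width}, $|\sigma-a|\le C\rho$ and $|Q_x|\le\|\omega\|_{L^1}\le C\rho$. For $x_1-2r\le x\le x_1$, we also have $|\int_x^\infty\hu|\le Cr\rho+o(\rho)$.

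(ii) Here $\rho\asymp\eps$. By \eqref{behind} and \eqref{ahead}, the convergence of $\tilde v-V_01_{y>0}$ holds in $L^1(\R)$. It therefore suffices to show that $\int\hv=o(\eps)$.

Fix small $\tau,r>0$. For $\tau\le t\le1$, scaling and the estimates above give
$$Q\le C_\tau r\eps+o(\eps)\quad\text{for } x\ge\xi(t)-r,\qquad\int_{x<\xi(t)-r}v\,dx=o(\eps).$$
By \eqref{width}, $Q(\cdot,\tau)\le C\tau^{m/(m+1)}\eps$. The maximum principle yields
$$Q(\cdot,1)\le\big(C\tau^{m/(m+1)}+C_\tau r+o(1)\big)\eps .$$
Letting $r\to0$ and then $\tau\to0$, we get $\|Q(\cdot,1)\|_\infty=o(\eps)$. Now choose $x\in(x_1-2r,x_1-r)$ with $Q_x(x)=o(\eps)$. Then \eqref{mass} gives $|\int\hv|\le Cr\eps+o(\eps)$, and $r$ is arbitrary.

(iii) Here $\eps=o(\rho)$, and only the lower bound remains to be proved. We have $Q\ge0$ and $Q(x_1)=o(\rho)$. Averaging \eqref{mass} over $(x_1-r,x_1)$ and using \eqref{small}, we get
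$$V_0(\sigma-a)\ge\frac12\int_{x_1-r/2}^{x_1}v\,dx-Cr\rho-o(\rho).$$
For $s\ge\eps$ we have $\cV_k(s)\asymp(ks^{m+1})^{-1/(n-1)}$. So by \eqref{low} and \eqref{power}, the integral is at least $c\rho\,r^{1-(m+1)/(n-1)}$ for large $k$, with $c$ independent of $r$. The exponent of $r$ is less than $1$, so fixing $r$ small completes the proof.
\end{proof}

\section{Long-time asymptotics for fixed $k$}

\noindent Since our estimates involve $k$ and $t$ only through $kt$ and $\Theta/\sqrt t$, they apply as they stand to a single solution.

\begin{theorem}
Fix $k>0$ and initial data with $\Theta<\infty$. Let $(u,v)$ solve $(P_1^k)$ or $(P_2^k)$, and let $t\to\infty$.
\begin{itemize}
\item[(i)] If $d_v>0$, then $u-u^\infty$ and $v-v^\infty$ are $O(\delta(kt)+t^{-1/2})$ uniformly on $\Omega$. If $d_v=0$, then $\|u-u^\infty\|_\infty$ and $t^{-1/2}\|v-v^\infty\|_{L^1}$ are $O(\rho(kt)+t^{-1/2})$.
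\item[(ii)] If $d_v>0$ and $F=u^mv^n$, then the reaction zone has the profile \eqref{innerA} on the length scale $t^{1/2-1/(m+n+1)}$. The reaction rate there has order $t^{-(m+n)/(m+n+1)}$. If $m+n>1$, then
$$(kt)^{1/(m+n+1)}\|u-u^\infty\|_\infty\to U(0),\qquad(kt)^{1/(m+n+1)}\|v-v^\infty\|_\infty\to V(0).$$
\item[(iii)] If $d_v=0$, $F=u^mv^n$, and $u_0,v_0$ have bounded variation on some half line $(J,\infty)$, then the reaction zone has the profile \eqref{innerB} on the length scale $t^{(m-1)/(2m+2)}$. The reaction rate there has order $t^{-m/(m+1)}$.
\end{itemize}
\end{theorem}

\begin{proof}
Part (i) is contained in Theorems \ref{thmA} and \ref{thmB}. Part (ii) follows from Theorem \ref{thmprofA}. Indeed, $t^{-1/2}=o(\eps)$ when $m+n>1$, and $\Phi$ is largest at $y=0$ because it is bounded and convex on each half line. Part (iii) follows from Theorem \ref{thmprofB}, since $\Xi(t)\to0$.
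\end{proof}

In particular, the averaged long-time limits of \cite{CH} hold without passing to a sequence of times. For $F=uv$ and any $d_u,d_v>0$, part (ii) gives the width $t^{1/6}$, concentration $t^{-1/3}$ and reaction rate $t^{-2/3}$ conjectured in \cite{GR}.

\end{document}
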